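\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\Ig}{\mathcal{I}_\gamma}
\newcommand{\IHq}{\mathcal{I}_H^{(1/q)}}
\newcommand{\Igq}{\mathcal{I}_\gamma^{(1/q)}}
\newcommand{\Dv}{\mathscr{D}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cadlag}{c\`adl\`ag}

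\begin{document}

\title[Sharp conditions for interval partition evolutions]{Evolutions on a space of interval partitions:\\ sharp conditions for continuity and for the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach rescaled copies $z^q\ff(\cdot/z)$ of a random excursion $\ff$ to the jumps of a spectrally positive ${\tt Stable}(1+\alpha)$ process, and read off their widths level by level. Forman, Pal, Rizzolo and Winkel proved that the resulting interval-partition-valued process is continuous if $\ff$ has a H\"older constant with moments of all orders, and Markovian if the excursions are powers of squared Bessel excursions. We replace both hypotheses by necessary and sufficient conditions. For continuous $\ff$, the process is continuous if and only if $\sup\ff$ has a finite moment of order $(1+\alpha)/q$; otherwise its mass is infinite at exceptional levels. The same moment decides whether \cadlag\ excursions give a \cadlag\ process. The suitably stopped process is Markovian if and only if the excursions are those of a positive self-similar Markov process, possibly with jumps. This yields a self-similar Hunt process of interval partitions for every L\'evy process that satisfies a Cram\'er-type inequality. We also prove a conjecture of the same authors on continuous entrance from partitions without diversity.
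\end{abstract}

\maketitle

\section{Introduction}

Our processes take their values among the interval partitions of Aldous \cite[Section 17]{Aldous} and Pitman \cite[Chapter 4]{CSP}.

\begin{definition}
An \emph{interval partition} of mass $\|\beta\|=M\ge0$ is a collection $\beta$ of pairwise disjoint open subintervals of $[0,M]$, its \emph{blocks}, whose lengths $|U|$, $U\in\beta$, add up to $M$. Let $\IH$ be the set of interval partitions. A summable non-negative family $a=(a_t)$, indexed by a totally ordered set, defines
\[
\IP(a):=\Big\{\Big(\sum\nolimits_{s<t}a_s,\ \sum\nolimits_{s\le t}a_s\Big)\colon a_t>0\Big\}\in\IH .
\]
\end{definition}

Forman, Pal, Rizzolo and Winkel \cite{FPRW} build evolving interval partitions from a spectrally positive L\'evy process, the \emph{scaffolding}, and from excursions attached to its jumps, the \emph{spindles}. As in Lambert's coding of splitting trees \cite{Lambert}, a jump stands for the life of an individual. Its spindle records the size of that individual, and the partition at level $y$ lists the sizes of those alive at time $y$. The two main theorems of \cite{FPRW} give a sufficient condition for path-continuity and a sufficient condition for the Markov property. We determine exactly when each property holds.

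We recall the construction, allowing spindles to jump. A \emph{spindle} is a \cadlag\ function $f\colon\RR\to[0,\infty)$ that is positive on $(0,\zeta)$ and vanishes outside $[0,\zeta)$, for some \emph{lifetime} $\zeta=\zeta(f)\in(0,\infty)$. Its \emph{amplitude} is $A(f):=\sup f$. Let $\Exc$ be the set of spindles. A spindle is called continuous if it is continuous on all of $\RR$. Throughout, we fix
\[
\alpha\in(0,1),\qquad q>\alpha,\qquad \gamma:=\alpha/q,\qquad p:=(1+\alpha)/q ,
\]
and write $z\odot f:=z^qf(\cdot/z)$. Given a random spindle $\ff$ of lifetime 1 and a constant $c_\nu>0$, set
\begin{equation}\label{eq:nu}
\nu:=c_\nu\int_0^\infty\PP(z\odot\ff\in\cdot\,)\,z^{-2-\alpha}dz .
\end{equation}
Let $\bN$ be a Poisson random measure on $[0,\infty)\times\Exc$ with intensity $\mathrm{Leb}\otimes\nu$ and atoms $(t,f_t)$. The scaffolding $\bX$ is the compensated sum of the lifetimes $\zeta(f_t)$. It is a centred, spectrally positive ${\tt Stable}(1+\alpha)$ process. We write $\ell^y(t)$ for its jointly continuous occupation density, and $T_x$ for its hitting time of $-x$.

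\begin{definition}
For an atom $(t,f_t)$ of $\bN$ put $g_t(y):=f_t(y-\bX(t-))$, and for all other $t$ put $g_t:=0$. The \emph{skewer} at level $y$ up to time $T$ is
\[
\beta_T^y:=\IP\big(g_t(y),\,t\le T\big),
\]
provided that this family is summable. The process $y\mapsto\beta^y_T$ is the \emph{$(\nu,T)$-IP-evolution}.
\end{definition}

Let $\Ig$ be the set of $\beta\in\IH$ for which the \emph{diversity}
\[
\Dv_\beta(x):=\Gamma(1-\gamma)\lim_{h\downarrow0}h^\gamma\,\#\{(a,b)\in\beta\colon b-a>h,\ b\le x\}
\]
exists and is finite for all $x\in[0,\infty]$. Section \ref{sec:state} recalls a metric $d_H'$ on $\IH$, which compares block lengths, and a stronger metric $d_\gamma$ on $\Ig$, which also compares diversities.

\begin{theorem}[Continuity]\label{thm:cont}
Let $\ff$ be any random spindle of lifetime 1, and consider the condition
\begin{equation}\label{eq:M}
\EE\big[A(\ff)^{(1+\alpha)/q}\big]<\infty .\tag{M}
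\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{eq:M} holds, then a.s., for every $T>0$, the map $y\mapsto\beta^y_T$, $y\in\RR$, is a \cadlag\ path in $(\Ig,d_\gamma)$. It is continuous if $\ff$ is a.s.\ continuous.
\item[(ii)] If \eqref{eq:M} fails, then a.s., for every $T>0$, we have $\sup_{t\le T}g_t(y)=\infty$ for all $y$ in a dense $G_\delta$ subset of the open neighbourhood $\{y\colon\ell^y(T)>0\}$ of $0$. Moreover, no modification of the total mass process is bounded on any subinterval of this neighbourhood.
\end{enumerate}
Thus, for continuous $\ff$, the $(\nu,T)$-IP-evolution is path-continuous if and only if \eqref{eq:M} holds.
\end{theorem}

Theorem 1.3 of \cite{FPRW} obtains continuity when $\ff$ is H\"older continuous and its H\"older constant has all moments. That constant bounds $A(\ff)$. Theorem \ref{thm:cont} shows that the modulus of continuity of $\ff$ plays no role, and that one moment of the amplitude decides the matter.

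We turn to the Markov property. Write $\theta_uf:=f(u+\cdot)\one_{[0,\infty)}$.

\begin{definition}\label{def:markov}
Let $Q_1$ be a probability measure on $\{f\in\Exc\colon f(0)=1\}$, and let $Q_a$, $a>0$, be its image under $f\mapsto a^{1/q}\odot f$. We call $\nu$ \emph{Markovian}, with \emph{block process} $Q=(Q_a)$, if the following holds for every $u>0$: under $\nu(\,\cdot\mid\zeta>u)$, the conditional law of $\theta_uf$ given $f|_{[0,u]}$ is $Q_{f(u)}$.
\end{definition}

The examples treated in \cite{FPRW} are the measures $\nu^{(-2\alpha)}_{q,c}$, $c>0$. Up to a constant factor, $\nu^{(-2\alpha)}_{q,c}$ is the image under $f\mapsto cf^q$ of the Pitman--Yor excursion measure \cite[Section 3]{PY} of the squared Bessel process ${\tt BESQ}(-2\alpha)$. For every Markovian $\nu$, Definition \ref{def:evol} provides a \emph{$\nu$-IP-evolution} starting from any point of
\[
\IHq:=\{\beta\in\IH\colon S(\beta)<\infty\},\qquad\text{where }S(\beta):=\sum\nolimits_{U\in\beta}|U|^{1/q}.
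\]
We also put $\Igq:=\Ig\cap\IHq$.

\begin{theorem}[Markovianity]\label{thm:hunt}
Let $\nu$ be Markovian. Then \eqref{eq:M} holds, and the $\nu$-IP-evolutions form a self-similar Hunt process on $(\Igq,d_\gamma)$, and also on $(\IHq,d_H')$. If $\ff$ is a.s.\ continuous, both processes are path-continuous on $[0,\infty)$.
\end{theorem}

For $\nu=\nu^{(-2\alpha)}_{q,c}$, the statement on $\Igq$ is \cite[Theorem 1.4]{FPRW}. The statement on $\IHq$ includes continuity at time 0, which was conjectured in \cite[Section 6.5]{FPRW}. The hypothesis of Theorem \ref{thm:hunt} cannot be weakened.

\begin{theorem}[Converse]\label{thm:converse}
Assume \eqref{eq:M}, and let $\beta^y:=\beta^y_{T_1}$, $y\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\nu$ is Markovian.
\item[(b)] $(\beta^y,y\ge0)$ is a time-homogeneous Markov process.
\item[(c)] For one $y>0$, $(\beta^z,0\le z\le y)$ and $(\beta^z,z\ge y)$ are conditionally independent given $\beta^y$.
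\end{enumerate}
If $\ff$ is a.s.\ continuous, they hold if and only if $\nu$ is a multiple of $\nu^{(-2\alpha)}_{q,c}$ for some $c>0$.
\end{theorem}

A theorem of Rivero \cite{Rivero} makes this classification explicit. Let $\xi$ be a L\'evy process that either drifts to $-\infty$ or is killed and sent to $-\infty$. Its \emph{Lamperti transform} \cite{Lamperti} from $a>0$ is $u\mapsto a\exp(\xi_{\tau(ua^{-1/q})})$, where $\tau$ is the inverse of $t\mapsto\int_0^te^{\xi_s/q}ds$. It is absorbed at 0.

\begin{corollary}\label{cor:levy}
The Lamperti transform of $\xi$ is the block process of a Markovian $\nu$ if and only if $\EE[e^{p\xi_1}]\le1$. This $\nu$ is unique up to a constant factor, and every Markovian $\nu$ arises in this way.
\end{corollary}

The processes of \cite{FPRW} correspond to Brownian motions with drift for which equality holds. For comparison, a negative drift alone makes the blocks powers of the overshoots of $\bX$. The killed zero process makes them keep a constant length until they vanish.

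\subsection{Earlier work on skewer processes}

Statement numbers for \cite{FPRW} refer to its arXiv version. Its continuity theorem rests on \cite{FPRW0}, where local times are approximated, uniformly in the level, by counts of wide spindles. That result also requires H\"older constants with all moments, and its authors point out that their argument does not cover counting by jump heights, which is the case $\ff=\one_{[0,1)}$. Proposition \ref{prop:count} proves the approximation under \eqref{eq:M}, and includes this case.

Much of the later work concerns ${\tt BESQ}(-2\alpha)$ spindles, with $q=1$. It provides transition kernels and stationary versions \cite{FPRWb}, immigration \cite{FRSW,SW}, a Feller extension to partitions with dust \cite{FRSW}, and an embedding in Brownian local time \cite{ASW}. For these spindles, continuous entrance from all of $\IH$ is known \cite{FPRWb,FRSW}. This settles the conjecture above for $q\ge1$, by taking powers, but not for $q<1$.

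The closest generalisation of \cite{FPRW} is due to Buckland \cite{Buckland}. He keeps diffusive blocks and gives up self-similarity. For scaffoldings of unbounded variation he obtains, under a H\"older condition, a Markovian modification of the skewer process that is $d_H'$-continuous. Section \ref{sec:noscale} shows that our method gives continuity of the skewer process itself in that setting, with a growth bound in place of the H\"older condition. Our results on the Markov property are confined to the self-similar case. We know of no earlier necessary condition for the Markov property, and of no earlier treatment of spindles with jumps.

\subsection{Structure of this paper}

Section \ref{sec:ingr} collects what we need about partitions, spindles and scaffolding. Section \ref{sec:reg} proves Theorem \ref{thm:cont}. Section \ref{sec:clades} introduces $\nu$-IP-evolutions and finds them in a stopped scaffolding. Sections \ref{sec:arb} and \ref{sec:conv} prove Theorems \ref{thm:hunt} and \ref{thm:converse}. Corollary \ref{cor:levy} is derived in the appendix.

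\subsection{Overview of the proofs}

\emph{Proposition \ref{prop:count}} is the key estimate. Like earlier uniform approximations of local time \cite{BPT,Kho,FPRW0}, it uses a grid of levels and the Borel--Cantelli lemma. However, we never compare the widths of a spindle at two levels. In each grid cell we count the spindles that exceed $h$ somewhere and those that exceed $h$ everywhere, as in the classical bracketing proof of the Glivenko--Cantelli theorem. Condition \eqref{eq:M} says precisely that the upper count has finite intensity, and dominated convergence closes the gap between the two counts.

\emph{Proposition \ref{prop:branch}} decomposes the scaffolding at a level into independent clades. Clades, and the idea of splitting a spindle at a level, are taken from \cite{FPRW}. We justify the splitting by the compensation formula, which needs no continuity.

\emph{Proposition \ref{prop:zero}} treats level 0. Mass is controlled there by a maximal inequality, Lemma \ref{lem:max}. Diversity is controlled by a variant of the domination coupling of \cite[Proposition 6.9]{FPRW}.

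\emph{Theorem \ref{thm:converse}} is proved by watching the leftmost block. The partitions reveal its whole future and a part of its past. The joint law of its birth level and of the previous supremum of $\bX$ has a product form, and this lets us recover the Markov property of $\nu$ by differentiation.

\section{Ingredients of the construction}\label{sec:ingr}

We write $\mu[F;B]:=\int_BF\,d\mu$, and equip $\Exc$ with the $\sigma$-algebra generated by evaluations.

\subsection{The state spaces: partitions with and without diversity}\label{sec:state}

A \emph{correspondence} between $\beta,\beta'\in\IH$ is a finite list of pairs $(U_j,V_j)\in\beta\times\beta'$ in which both coordinates increase strictly from left to right. Its \emph{mass distortion} is
\[
\sum\nolimits_j\big||U_j|-|V_j|\big|+\max\Big\{\|\beta\|-\sum\nolimits_j|U_j|,\ \|\beta'\|-\sum\nolimits_j|V_j|\Big\},
\]
and $d_H'(\beta,\beta')$ is the infimum of this over all correspondences. For $\beta\in\Ig$, let $\Dv_\beta(U)$ be the constant value of $\Dv_\beta$ on the block $U$. Then $d_\gamma(\beta,\beta')$ is the infimum, over all correspondences, of the largest of three numbers: the mass distortion, $\max_j|\Dv_\beta(U_j)-\Dv_{\beta'}(V_j)|$, and $|\Dv_\beta(\infty)-\Dv_{\beta'}(\infty)|$.

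The space $(\IH,d_H')$ is complete and separable, and $(\Ig,d_\gamma)$ is Lusin \cite{Metrics}. An injective Borel map between Lusin spaces is a Borel isomorphism onto its image \cite[Corollary 15.2]{Kechris}. Hence the two metrics generate the same Borel sets in $\Ig$. The Borel subsets $\IHq$ and $\Igq$ are again Lusin. We write $c\beta$ for $\beta$ dilated by $c$. Dilation and finite concatenation are $d_H'$-continuous \cite[Lemmas 2.4 and 2.5]{FPRW}.

Let $a$ be a summable non-negative family indexed by a totally ordered set $\mathcal T$. We say that $a$ \emph{has diversity} if, for every initial segment $\mathcal S$ of $\mathcal T$, the finite limit
\[
D_a(\mathcal S):=\Gamma(1-\gamma)\lim_{h\downarrow0}h^\gamma\,\#\{t\in\mathcal S\colon a_t>h\}
\]
exists. This is equivalent to $\IP(a)\in\Ig$.

\begin{lemma}\label{lem:conv}
If $a^n\to a$ in $\ell^1(\mathcal T)$, then $\IP(a^n)\to\IP(a)$ in $d_H'$. Suppose in addition that these families have diversity, and that $D_{a^n}(\mathcal S)\to D_a(\mathcal S)$ for $\mathcal S=\mathcal T$ and for all $\mathcal S=\{s\colon s<t\}$ with $a_t>0$. Then the convergence holds in $d_\gamma$.
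\end{lemma}

\begin{proof}
Choose a finite subset of $\{t\colon a_t>0\}$ that carries all but $\epsilon$ of the mass of $a$. For large $n$, pair the blocks of $\IP(a^n)$ and $\IP(a)$ with these indices. The upper limit of the mass distortion is at most $\epsilon$, and the finitely many differences of diversities tend to 0.
\end{proof}

\subsection{Spindles: scaling and the Markov property}

From \eqref{eq:nu} we get
\begin{gather}
\nu[F(z\odot f)]=z^{1+\alpha}\nu[F],\qquad \nu(\zeta>r)=\frac{c_\nu}{1+\alpha}r^{-1-\alpha},\label{eq:scale}\\
\nu(A>h)=\frac{c_\nu}{1+\alpha}\EE[A(\ff)^p]\,h^{-p},\qquad \nu[\zeta;A>1]=\frac{c_\nu}{\alpha}\EE[A(\ff)^\gamma],\label{eq:amp}\\
I:=\int_\RR\nu(f(u)>1)\,du=\int_\RR\nu(f(u)\ge1)\,du=\frac{c_\nu}{\alpha}\int_0^1\EE[\ff(u)^\gamma]\,du .\label{eq:I}
\end{gather}
So \eqref{eq:M} means that $\nu(A>1)<\infty$. As $\gamma<p$, it implies $\nu[\zeta;A>1]<\infty$ and $0<I<\infty$. We then set $k_\nu:=\Gamma(1-\gamma)I$. By \eqref{eq:scale}, the law of $\bN$ is invariant under $(t,f)\mapsto(z^{1+\alpha}t,z\odot f)$.

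Let $\nu^*$ be the image of $\nu$ under $f\mapsto f^{1/q}$. It is of the form \eqref{eq:nu} with $q$ replaced by 1. It satisfies its own condition \eqref{eq:M}, or is Markovian, exactly when $\nu$ has that property.

\begin{lemma}\label{lem:spindle}
Let $\nu$ be Markovian with block process $Q$.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:M} holds, $Q_1[\zeta]<\infty$, and $Q_1(A>m)\le m^{-p}$ for $m\ge1$.
\item[(ii)] Let $\tau$ be a stopping time of the right-continuous canonical filtration on $\Exc$. Under $Q_a$ on $\{\tau<\zeta\}$, and under $\nu$ on $\{0<\tau<\zeta\}$, the conditional law of $\theta_\tau f$ given the past is $Q_{f(\tau)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D\subset(0,\infty)$ be finite. Split $\{\max_Df>1\}$ according to the first $u\in D$ with $f(u)>1$. For $a>1$, both $\zeta$ and $A$ are stochastically larger under $Q_a$ than under $Q_1$. Apply Definition \ref{def:markov}, and let $D$ increase to the positive rationals. This gives
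\[
\nu(\zeta>r)\ge\nu(A>1)\,Q_1(\zeta>r),\qquad \nu(A>m)\ge\nu(A>1)\,Q_1(A>m).
\]
Taking $r$ with $Q_1(\zeta>r)>0$ proves \eqref{eq:M}. The other claims follow from \eqref{eq:scale} and \eqref{eq:amp}.

(ii) Fix $v>0$ and apply Definition \ref{def:markov} at times $1$ and $1+v$. We find that $Q_a$ has the stated property for the constant time $\tau=v$, for almost every $a$ under the law of $f(1)$ given $\zeta>1$. By Fubini's theorem, some $Q_a$ has it for Lebesgue-a.e.\ $v$. By scaling, so does every $Q_a$. Approximate $\tau$ from above by discrete stopping times $\tau_n$ that take only such values $v$. The property holds at $\tau_n$.

To pass to the limit, use the test functions $H(f)=\prod_{i\le k}\int_0^\infty e^{-\lambda_iz}\phi_i(f(z))\,dz$, with $\lambda_i>0$ and $\phi_i$ bounded and continuous. They form a multiplicative class that generates the $\sigma$-algebra of $\Exc$. Since spindles are continuous almost everywhere, $H(\theta_{\tau_n}f)\to H(\theta_\tau f)$, and $a\mapsto Q_a[H]$ is continuous on $(0,\infty)$. Also $f(\tau_n)\to f(\tau)>0$. This proves the claim for $Q_a$. For $\nu$, argue in the same way on the sets $\{\epsilon<\tau<\zeta\}$, which have finite measure.
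\end{proof}

\subsection{Scaffolding: local times, level crossings and counting processes}

We use the following standard facts about $\bX$.

\smallskip
(X1) The local time $\ell$ is jointly continuous \cite{Boylan}. Hence it is bounded and uniformly continuous on $\RR\times[0,T]$ for each $T$. The process $\bX$ is a point-recurrent martingale, and $\ell^y(\infty)=\infty$. We have $\ell^0(t)>0$ for $t>0$, the excursions away from 0 accumulate at time 0, and $\ell^0(T_1)$ is exponentially distributed \cite[Chapters IV, V, VIII]{Bertoin}.

\smallskip
(X2) For fixed $y\ge0$, a.s.\ no jump of $\bX$ starts or ends at $y$. Each excursion away from $y$ first stays below $y$, then jumps strictly across $y$, and then stays above $y$ until it ends. If $y>0$, the same is true of the path up to its first visit to $y$. See \cite[Appendix A]{FPRW}.

\smallskip
(X3) The scale function is $W(r)=\alpha(1+\alpha)r_+^\alpha/(c_\nu\Gamma(1-\alpha)\Gamma(1+\alpha))$. Write $\overline\bX$ for the running supremum. By \cite[Theorem 8.7]{Kyp}, for $x,m>0$ and $-x<b<m$,
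\begin{equation}\label{eq:green}
\EE\int_0^{T_x}\one\{\overline\bX(t)\le m,\ \bX(t)\in db\}\,dt=\Big(\frac{W(m)W(x+b)}{W(x+m)}-W(b)\Big)db .
\end{equation}

We also use the exponential martingale inequality for counting processes, in the following form.

\begin{lemma}\label{lem:exp}
For measurable $B\subset\RR\times\Exc$ let
\[
K(t):=\#\{s\le t\colon(\bX(s-),f_s)\in B\},\qquad\Lambda(t):=\int_\RR\ell^x(t)\,\nu\{f\colon(x,f)\in B\}\,dx ,
\]
and suppose that $\Lambda$ is finite. Then, for $\lambda\in\RR$ and $r>0$,
\[
\PP\Big(\sup\nolimits_{t\ge0}\big(\lambda K(t)-(e^\lambda-1)\Lambda(t)\big)>r\Big)\le e^{-r}.
\]
\end{lemma}

\begin{proof}
By the occupation formula, $\Lambda$ is the compensator of $K$, and it is continuous. So $\exp(\lambda K-(e^\lambda-1)\Lambda)$ is the stochastic exponential of the local martingale $(e^\lambda-1)(K-\Lambda)$. It is therefore a non-negative supermartingale starting from 1, and the maximal inequality applies.
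\end{proof}

\section{Path-regularity of $(\nu,T)$-IP-evolutions}\label{sec:reg}

\subsection{Counting spindles at all levels at once}

Let $K_h(y,t):=\#\{s\le t\colon g_s(y)>h\}$.

\begin{proposition}\label{prop:count}
Under \eqref{eq:M}, a.s., for every $T>0$,
\[
\lim_{h\downarrow0}\ \sup_{y\in\RR}\ \sup_{t\le T}\ \big|h^\gamma K_h(y,t)-I\,\ell^y(t)\big|=0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: brackets.} For $\epsilon\in\{1,\frac12,\frac13,\ldots\}$ put
\[
\varphi^+_\epsilon(u):=\nu\Big(\sup_{[u,u+\epsilon]}f>1\Big),\qquad
\varphi^-_\epsilon(u):=\nu\Big(\inf_{[u,u+\epsilon]}f>1\Big),\qquad
I^\pm_\epsilon:=\int_\RR\varphi^\pm_\epsilon(u)\,du .
\]
Both events are contained in $\{A>1,\ -1\le u<\zeta\}$. This set of pairs $(u,f)$ has $(\mathrm{Leb}\otimes\nu)$-measure $\nu[1+\zeta;A>1]$, which is finite by \eqref{eq:M}. As $\epsilon\downarrow0$, the supremum decreases to $f(u)$ and the infimum increases to $f(u)$, by right-continuity. Dominated convergence and \eqref{eq:I} give
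\begin{equation}\label{eq:bracket}
I^+_\epsilon\to I\quad\text{and}\quad I^-_\epsilon\to I .
\end{equation}

\emph{Step 2: compensators.} Fix $\epsilon$. For $n\ge1$ and integers $|j|\le n^2$, let $J_{n,j}:=[j\epsilon/n,(j+1)\epsilon/n]$ and
\[
K^+_{n,j}(t):=\#\Big\{s\le t\colon\sup_{J_{n,j}}g_s>n^{-q}\Big\},\qquad
K^-_{n,j}(t):=\#\Big\{s\le t\colon\inf_{J_{n,j}}g_s>n^{-q}\Big\}.
\]
A spindle $f$ born at level $x$ is counted if and only if the supremum, respectively infimum, of $n\odot f$ over $[j\epsilon-nx,j\epsilon-nx+\epsilon]$ exceeds 1. By \eqref{eq:scale}, the compensators are
\[
\Lambda^\pm_{n,j}(t)=n^{1+\alpha}\int\ell^x(t)\,\varphi^\pm_\epsilon(j\epsilon-nx)\,dx=n^\alpha\int\ell^{(j\epsilon-u)/n}(t)\,\varphi^\pm_\epsilon(u)\,du .
\]
Let $\omega(\delta):=\sup\{|\ell^x(t)-\ell^y(t)|\colon|x-y|\le\delta,\ t\le T\}$. By (X1), $\omega$ is bounded and $\omega(0+)=0$. For $y\in J_{n,j}$ and $t\le T$,
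\begin{equation}\label{eq:comp}
\big|n^{-\alpha}\Lambda^\pm_{n,j}(t)-I^\pm_\epsilon\ell^y(t)\big|\le\int\omega\Big(\frac{|u|+\epsilon}{n}\Big)\varphi^\pm_\epsilon(u)\,du .
\end{equation}
The right-hand side does not depend on $j$, $y$ or $t$, and tends to 0 as $n\to\infty$.

\emph{Step 3: fluctuations.} Apply Lemma \ref{lem:exp} with $\lambda=\pm n^{-\alpha/3}$ and $r=n^{\alpha/3}$, and use $e^\lambda-1\le\lambda+\lambda^2$ for $|\lambda|\le1$. Outside an event of probability at most $4(2n^2+1)\exp(-n^{\alpha/3})$, we have
\[
\big|K^\pm_{n,j}(t)-\Lambda^\pm_{n,j}(t)\big|\le n^{2\alpha/3}+n^{-\alpha/3}\Lambda^\pm_{n,j}(t)\qquad\text{for all }t\ge0,\ |j|\le n^2 .
\]
By Borel--Cantelli, this holds a.s.\ for all large $n$. Together with \eqref{eq:comp}, it shows that $n^{-\alpha}K^\pm_{n,j}(t)-I^\pm_\epsilon\ell^y(t)\to0$, uniformly in $j$, $y\in J_{n,j}$ and $t\le T$.

For $y\in J_{n,j}$ we have $K^-_{n,j}(t)\le K_{n^{-q}}(y,t)\le K^+_{n,j}(t)$. For large $n$, the cells cover $[\inf_{[0,T]}\bX,\sup_{[0,T]}\bX]$, and outside this interval both $K_h$ and $\ell$ vanish. Since $(n^{-q})^\gamma=n^{-\alpha}$, \eqref{eq:bracket} now gives the claim along $h=n^{-q}$. It extends to all $h\downarrow0$, because $K_h$ is monotone in $h$ and $(n+1)/n\to1$.
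\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

Part (i) is contained in the following statement.

\begin{proposition}\label{prop:reg}
Under \eqref{eq:M}, the following hold a.s.\ for every $T>0$. The map $y\mapsto\bg(y):=(g_t(y),t\le T)$ is bounded and \cadlag\ in $\ell^1$, with left limits $\bg(y-)=(g_t(y-),t\le T)$. For every $y$, both $\bg(y)$ and $\bg(y-)$ have diversity, equal to $k_\nu\ell^y(t)$ on the segments $[0,t]$ and $[0,t)$. The path $y\mapsto\beta^y_T$ is $d_\gamma$-\cadlag, with left limits $\IP(\bg(y-))$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:count}, there is a finite random $C$ with $\sup_yK_r(y,T)\le Cr^{-\gamma}$ for small $r$. As $\gamma<1$, for small $h$ and all $y$,
\[
\sum_{t\le T\colon A(f_t)\le h}g_t(y)\le\sum_{t\le T}\big(g_t(y)\wedge h\big)=\int_0^hK_r(y,T)\,dr\le\frac{C\,h^{1-\gamma}}{1-\gamma}.
\]
By \eqref{eq:M}, only finitely many $t\le T$ have $A(f_t)>h$. So $\bg$ is a uniform limit in $\ell^1$ of maps with finitely many non-zero coordinates, each of them bounded and \cadlag. This proves the first claim.

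Proposition \ref{prop:count} gives the diversity of $\bg(y)$. For the left limits, let $\epsilon>0$. Only finitely many spindles can exceed $h$, and so
\[
\limsup_{z\uparrow y}K_{(1+\epsilon)h}(z,t)\le\#\{s\le t\colon g_s(y-)>h\}\le\liminf_{z\uparrow y}K_h(z,t).
\]
Multiply by $h^\gamma$, let $h\downarrow0$ using the uniformity in Proposition \ref{prop:count}, and let $\epsilon\downarrow0$. This gives the diversity of $\bg(y-)$. The last claim follows from Lemma \ref{lem:conv} and the continuity of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(ii)]
Fix a bounded rational interval $J$, a rational $\epsilon>0$ and an integer $m\ge1$. As \eqref{eq:M} fails, $\nu(A>m)=\infty$, while $\nu(\zeta\ge\epsilon)<\infty$. So the sets $B_n:=\{A>m,\ 1/n<\zeta<\epsilon\}$ have finite measures $b_n\to\infty$. Apply Lemma \ref{lem:exp} to $J\times B_n$, with $\lambda=-1$ and $r=\sqrt{b_n}$. With probability tending to 1, and hence a.s.\ for infinitely many $n$,
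\[
\#\{t\le T\colon\bX(t-)\in J,\ f_t\in B_n\}\ge(1-e^{-1})\,b_n\int_J\ell^x(T)\,dx-\sqrt{b_n}\qquad\text{for all }T .
\]
Thus, whenever $\int_J\ell^x(T)dx>0$, some $g_t$ with $t\le T$ exceeds $m$ at a point of $J+[0,\epsilon]$. By right-continuity, it does so on an open interval with this left endpoint.

This holds a.s.\ for all $J,\epsilon,m$ together. So for each $m$, the interior of $\{y\colon\sup_{t\le T}g_t(y)>m\}$ is dense in the open set $\{y\colon\ell^y(T)>0\}$. Baire's theorem gives the first claim. Also, the total mass is unbounded along the rational points of each subinterval of this set, and every modification shares this property.
\end{proof}

\subsection{Spindles without scaling}\label{sec:noscale}

The control of masses does not depend on self-similarity. This subsection is not used later.

\begin{proposition}\label{prop:noscale}
Replace \eqref{eq:nu} by any measure $\nu$ on $\Exc$ with $\nu[\zeta\wedge\zeta^2]<\infty$ whose scaffolding has jointly continuous local times. Let $n(h):=\nu(A>h)$ and $\mu(h):=\nu[\zeta\wedge1;A>h]$. If
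\[
\int_0^1\big(\mu(h)+\log(1+n(h))\big)\,dh<\infty ,
\]
then a.s., for all $T$, the path $y\mapsto\beta^y_T$ is $d_H'$-\cadlag. It is continuous if $\nu$-a.e.\ spindle is.
\end{proposition}

\begin{proof}
For $k\ge1$ and $h=2^{-k}$, cover $[-k,k]$ by at most $2k(2+n(h))$ intervals $J$ of length $1/(1+n(h))$. For each $J$, count the spindles with $\zeta\le1$ and $A>h$ whose jump interval meets $J$. At time $T$, the compensator is at most $\ell^*(\mu(h)+1)$, where $\ell^*:=\sup_x\ell^x(T)$. Lemma \ref{lem:exp} makes no use of scaling. Apply it with $\lambda=1$ and $r=k+\log(1+n(h))$. Summed over $J$, the exceptional probability is at most $4ke^{-k}$. So a.s., for all large $k$, all these counts are at most
\[
b_k:=2\ell^*\big(\mu(2^{-k})+1\big)+k+\log\big(1+n(2^{-k})\big).
\]
For large $k$, the spindles with $\zeta\le1$ and $2^{-k}<A\le2^{1-k}$ therefore have total width at most $2^{1-k}b_k$ at every level. These bounds are summable, because $\mu$ and $n$ are monotone. For each $k$, only finitely many spindles up to time $T$ have $\zeta>1$ or $A>2^{-k}$. So $\bg$ is again a uniform $\ell^1$-limit of finite families, and Lemma \ref{lem:conv} applies.
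\end{proof}

Under Assumption B of \cite{Buckland}, blocks evolve as $\phi(Y)$. Here $Y$ is a diffusion with infinitesimal variance $4x$, whose drift near 0 lies in $[-2\alpha^+,-2\alpha^-]\subset(-2,0)$. The increasing map $\phi$ is H\"older near 0 of some order $q>\alpha^+$. Local times are continuous by \cite[Theorem 1.5]{Buckland}.

Let $s$ be the scale function of $Y$, with $s(0)=0$, and let $M(dx)=dx/(2xs'(x))$ be its speed measure, which is assumed finite away from 0. Near 0, $s'$ is increasing and bounded below by a multiple of $x^{\alpha^+}$. For the excursions of $Y$, this gives
\[
\nu(A>x)=\frac1{s(x)}=O(x^{-1-\alpha^+}),\qquad\nu[\zeta;A>x]\le\frac2{s(x)}\int s(v\wedge x)\,M(dv)=O(x^{-\alpha^+}).
\]
So Proposition \ref{prop:noscale} applies to the excursions of $\phi(Y)$ as soon as $\phi(x)=O(x^q)$ for some $q>\alpha^+$.

\section{Clades and $\nu$-IP-evolutions in stopped ${\tt Stable}(1+\alpha)$ processes}\label{sec:clades}

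In this section and the next, $\nu$ is Markovian with block process $Q$. By Lemma \ref{lem:spindle}, Proposition \ref{prop:reg} applies to $\nu$ and to $\nu^*$.

\subsection{Definition of $\nu$-IP-evolutions}

We follow \cite[Definition 4.1]{FPRW}.

\begin{definition}\label{def:evol}
Let $f_0\sim Q_a$ be independent of $\bN$. A \emph{clade of initial mass $a$} is a copy of the pair formed by $f_0$ and the restriction of $\bN$ to $(0,T_{\zeta(f_0)}]$. Its scaffolding is $\zeta(f_0)+\bX$, stopped on hitting 0. Its widths at level $y\ge0$ are $f_0(y)$, with index $t=0$, followed by $g_t(y-\zeta(f_0))$, $0<t\le T_{\zeta(f_0)}$.

For $\beta\in\IHq$, take independent clades of initial masses $|U|$, $U\in\beta$. List all their widths at level $y$ as $\bg(y)=(g_{U,t}(y))$, in lexicographic order. The \emph{$\nu$-IP-evolution} starting from $\beta$ is $\beta^y:=\IP(\bg(y))$, $y\ge0$.
\end{definition}

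Thus $\beta^y$ is the concatenation of the partitions $\beta^y_U$ contributed by the separate clades. A.s.\ no later spindle of a clade is born at level 0, so $\beta^0=\beta$. By the scaling of $Q$ and $\bN$,
\begin{equation}\label{eq:selfsim}
(z^q\beta^{y/z},\,y\ge0)\ \text{ is a $\nu$-IP-evolution starting from }z^q\beta .
\end{equation}
In particular, we can obtain the clades by rescaling i.i.d.\ clades of initial mass 1, assigned to the blocks in order of decreasing length. So the law of the evolution depends measurably on $\beta$.

Let $\ell^y_U$ be the total local time at level $y$ of the scaffolding of clade $U$. It is continuous in $y$ and vanishes for $y<0$, so
\begin{equation}\label{eq:ltzero}
\ell^y_U\to0\qquad\text{as }y\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:positive}
Let $\beta\in\IHq$. A.s., on $(0,\infty)$ the path $y\mapsto\beta^y$ is \cadlag\ in $(\Igq,d_\gamma)$, with left limits $\IP(\bg(y-))$ and total diversity $k_\nu\sum_{U\in\beta}\ell^y_U$. It is continuous there if $\ff$ is a.s.\ continuous.
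\end{lemma}

\begin{proof}
The scaffolding of clade $U$ is a non-negative martingale with mean $Q_1[\zeta]\,|U|^{1/q}$. It exceeds $y$ with probability at most $Q_1[\zeta]\,|U|^{1/q}/y$. This is summable over $U$, so a.s.\ only finitely many clades exceed any given positive level. Apply Proposition \ref{prop:reg} to each of them, and use Lemma \ref{lem:conv}. The same proposition for $\nu^*$ shows that $S$ is finite at all values and left limits. If $\ff$ is continuous, then $Q_a$-a.e.\ path is continuous on $[0,\infty)$, so $\bg(y-)=\bg(y)$.
\end{proof}

\subsection{Decomposition at a level}

Fix $y\ge0$. For a time $t$ with $g_t(y)>0$, let $\rho$ be the next time at which $\bX$ hits $y$. The \emph{clade above} the corresponding block consists of $\theta_yg_t$ and the restriction of $\bN$ to $(t,\rho]$, shifted to start at time 0. The same definition applies within the clades of Definition \ref{def:evol}.

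\begin{proposition}\label{prop:branch}
Let $x>0$ and $y\ge0$. Given $(\beta^z_{T_x},-\infty<z\le y)$, the clades above the blocks $V\in\beta^y_{T_x}$ are independent clades of initial masses $|V|$. The process $(\beta^{y+z}_{T_x},z\ge0)$ is the $\nu$-IP-evolution built from them.
\end{proposition}

\begin{proof}
Fix $h>0$. In the unstopped process, put $\rho_0:=0$ and
\[
\sigma_i:=\inf\{t>\rho_{i-1}\colon g_t(y)>h\},\qquad\rho_i:=\inf\{t>\sigma_i\colon\bX(t)=y\}.
\]
These stopping times are finite, by (X1) and Lemma \ref{lem:exp} with $\lambda=-1$. Since $\nu(A>h)<\infty$, the first infimum is attained and $\sigma_i\to\infty$. Spindles that occur in $(\sigma_i,\rho_i]$ are born above $y$, so the $\sigma_i$ exhaust the times with $g_t(y)>h$.

Let $C_i$ be the clade above the block $a_i:=g_{\sigma_i}(y)$. Let $B_i$ consist of $\sigma_i-\rho_{i-1}$, the shifted restriction of $\bN$ to $(\rho_{i-1},\sigma_i)$, and the restriction of $g_{\sigma_i}$ to $(-\infty,y]$. Since $\bX(\rho_i)=y$ for $i\ge1$, the strong Markov property of $\bN$ shows that the pairs $(B_i,C_i)$ are independent.

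Let $Z\ge0$ be predictable, let $G,H\ge0$ be measurable, and write $u_t:=y-\bX(t-)$. The compensation formula gives
\[
\EE\big[Z_{\sigma_i}G\big(g_{\sigma_i}|_{(-\infty,y]}\big)H(\theta_yg_{\sigma_i})\big]
=\EE\int_{\rho_{i-1}}^{\sigma_i}Z_t\,\nu\big[G\big(f(\cdot-y+u_t)|_{(-\infty,y]}\big)H(\theta_{u_t}f);\,f(u_t)>h\big]\,dt .
\]
Times with $u_t<0$ contribute nothing, and times with $u_t=0$ are Lebesgue-null. For $u_t>0$, Definition \ref{def:markov} lets us replace $H(\theta_{u_t}f)$ by $Q_{f(u_t)}[H]$. Hence $\theta_yg_{\sigma_i}$ has conditional law $Q_{a_i}$ given $B_i$. By the strong Markov property of $\bN$ at $\sigma_i$, given $B_i$, the pair $C_i$ is a clade of initial mass $a_i$. Therefore, given the whole sequence $(B_i)$, the $C_i$ are independent clades of initial masses $a_i$.

The sequence $(B_i)$ determines the pieces of scaffolding on the intervals $[\rho_{i-1},\sigma_i)$, and $T_x$ lies in one of these. So it determines the number $k$ of indices with $\sigma_i<T_x$. It also determines $(\beta^z_{T_x},z\le y)$, because the omitted spindles lie above $y$. The blocks of $\beta^y_{T_x}$ longer than $h$ have lengths $a_1,\ldots,a_k$, in this order. This proves the first claim for the blocks longer than $h$. Since $h$ is arbitrary, it holds for all blocks.

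By (X2), every spindle that is positive at some level $z\ge y$ either gives a block at level $y$ or belongs to the clade above such a block. Finally, $\beta^y_{T_x}\in\IHq$ by Proposition \ref{prop:reg} for $\nu^*$. This proves the second claim.
\end{proof}

\section{$\nu$-IP-evolutions from arbitrary initial states}\label{sec:arb}

Let $(\beta^y,y\ge0)$ be a $\nu$-IP-evolution starting from $\beta\in\IHq$, and let $\mathcal F^y:=\sigma(\beta^z,0\le z\le y)$.

\subsection{Simple Markov property and a martingale}

\begin{proposition}\label{prop:simple}
Let $y>0$. Given $\mathcal F^y$, the clades above the blocks $V\in\beta^y$ are independent clades of initial masses $|V|$, and $(\beta^{y+z},z\ge0)$ is the $\nu$-IP-evolution built from them.
\end{proposition}

\begin{proof}
Consider first a single clade. On $\{\zeta(f_0)\le y\}$, condition on $f_0$ and apply Proposition \ref{prop:branch} with $x=\zeta(f_0)$, at level $y-\zeta(f_0)$.

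On $\{\zeta(f_0)>y\}$, condition on $f_0|_{[0,y]}$. By Lemma \ref{lem:spindle}(ii), $\theta_yf_0$ has law $Q_{f_0(y)}$. Together with the spindles that occur before the scaffolding hits $y$, it forms a clade of initial mass $f_0(y)$. These spindles vanish at all levels $z\le y$. The remaining spindles form an independent copy of $\bN$, run until $T_y$ and raised by $y$. To them we apply Proposition \ref{prop:branch} with $x=y$, at level 0.

For general $\beta$, the clades are independent, so the claim holds given $(\beta^z_U,\,z\le y,\,U\in\beta)$. The conditional law depends only on $\beta^y$, so the claim also holds given $\mathcal F^y$.
\end{proof}

\begin{lemma}\label{lem:mart}
The process $(S(\beta^y),y\ge0)$ is a martingale.
\end{lemma}

\begin{proof}
Fix $y>0$. Let $O$ be the sum of the overshoots over $y$ of all jumps across $y$, including the initial jumps of the clades. Proposition \ref{prop:simple} gives $\EE[O]=Q_1[\zeta]\,\EE[S(\beta^y)]$.

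We compute $\EE[O]$ in a second way. Let $\pi(r):=\nu[(\zeta-r)_+]=c_\nu r^{-\alpha}/(\alpha(1+\alpha))$. A beta integral gives $\int_0^rW(u)\pi(r-u)\,du=r$. Letting $m\to\infty$ in \eqref{eq:green}, the scaffolding of a clade with $\zeta(f_0)=x$ has expected occupation density $W(u)-W(u-x)$ at $u>0$. By the compensation formula, its expected contribution to $O$ is
\[
(x-y)_++\int_0^y\big(W(u)-W(u-x)\big)\pi(y-u)\,du=(x-y)_++y-(y-x)_+=x .
\]
Summing over clades gives $\EE[O]=Q_1[\zeta]\,S(\beta)$. So $\EE[S(\beta^y)]=S(\beta)$ for every initial state, and Proposition \ref{prop:simple} completes the proof.
\end{proof}

\subsection{Path-continuity at level zero}

\begin{lemma}\label{lem:max}
If $q\ge1$, then $\PP(\sup_{y\ge0}\|\beta^y\|>m)\le m^{-1/q}S(\beta)$ for $m>0$. If $q<1$, then $\EE[\sup_{y\ge0}\|\beta^y\|]\le C\|\beta\|$, for a finite constant $C$ that depends only on $\nu$.
\end{lemma}

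\begin{proof}
By Lemma \ref{lem:positive}, the supremum may be taken over rational $y$. For $q\ge1$ we have $\|\beta^y\|\le S(\beta^y)^q$, so Lemma \ref{lem:mart} and Doob's inequality give the claim.

Let $q<1$, and put $R_x:=\sup_{y\in\RR}\|\beta^y_{T_x}\|$. This is finite by Proposition \ref{prop:reg}, and has the law of $x^qR_1$. Cutting $\bN$ at $T_1,\ldots,T_{n-1}$ shows that $R_n$ is at least the maximum of $n$ independent copies of $R_1$. Choose $m_0>0$ with $\PP(R_1\le m_0)\ge\frac12$. Then
\[
\tfrac12\le\PP(R_n\le m_0n^q)\le\PP(R_1\le m_0n^q)^n ,
\]
and so $\PP(R_1>m_0n^q)\le(\log2)/n$. As $q<1$, this gives $\EE[R_1]<\infty$.

The mass of a clade of initial mass $a$ never exceeds $A(f_0)+R_{\zeta(f_0)}$. This has mean $Ca$, where $C:=Q_1[A]+Q_1[\zeta^q]\,\EE[R_1]$. The constant is finite by Lemma \ref{lem:spindle}(i), since $p>1$. Now sum over clades.
\end{proof}

\begin{proposition}\label{prop:zero}
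A.s., $d_H'(\beta^y,\beta)\to0$ as $y\downarrow0$. If $\beta\in\Igq$, then also $d_\gamma(\beta^y,\beta)\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: masses.} Enumerate the blocks as $U_1,U_2,\ldots$. The random variables $\sup_y\sum_{i>k}\|\beta^y_{U_i}\|$ decrease in $k$. By Lemma \ref{lem:max} they tend to 0 in probability, and hence a.s. By Proposition \ref{prop:reg}, the widths of each single clade are right-continuous in $\ell^1$ at level 0. So $\bg(y)\to\bg(0)$ in $\ell^1$, and Lemma \ref{lem:conv} gives the first claim.

\emph{Step 2: total diversity.} Call $\beta'\in\Igq$ \emph{good} if the total diversity of the $\nu$-IP-evolution from $\beta'$ a.s.\ tends to $\Dv_{\beta'}(\infty)$ as $y\downarrow0$. By Propositions \ref{prop:reg} and \ref{prop:branch}, $\beta^0_{T_1}$ is a.s.\ good. Its total diversity $k_\nu\ell^0(T_1)$ is exponentially distributed. So the total diversities of good partitions are dense in $(0,\infty)$.

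Let $\beta\in\Igq$ have total diversity $D$, and take a good $\beta'$ with total diversity $D'>D$. Let $(a_n)$ and $(a_n')$ be their ranked block lengths, padded with zeros. For small $h$ we have $\#\{n\colon a_n>h\}\le\#\{n\colon a_n'>h\}$. Hence $a_n\le a_n'$ for all large $n$.

For $0<a\le a'$, a clade of initial mass $a$ can be cut out of a clade of initial mass $a'$ with first spindle $f_0'$. To do so, take $f_0:=(a/a')^{1/q}\odot f_0'$, and keep the spindles that occur after the scaffolding first hits $\zeta(f_0)$. The smaller clade then has no more local time than the larger one, at every level.

Couple the $n$th clades of the two evolutions in this way for all large $n$, independently. By \eqref{eq:ltzero}, the finitely many other clades have negligible local time as $y\downarrow0$. Lemma \ref{lem:positive} gives $\limsup_{y\downarrow0}\Dv_{\beta^y}(\infty)\le D'$ a.s. If $D>0$, the same argument with the roles exchanged gives $\liminf_{y\downarrow0}\Dv_{\beta^y}(\infty)\ge D'$ for good partitions with $D'<D$. So every $\beta\in\Igq$ is good.

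\emph{Step 3: diversity to the left of a block.} For $U\in\beta$, the blocks to the left of $U$ form a partition in $\Igq$ of total diversity $\Dv_\beta(U)$. By Step 2, the diversity of $\bg(y)$ on the indices before $(U,0)$ tends to $\Dv_\beta(U)$. Lemma \ref{lem:conv} gives the second claim.
\end{proof}

\subsection{Strong Markov property, quasi-left-continuity, proof of Theorem \ref{thm:hunt}}

Write $\EE_\beta$ for expectation when the initial state is $\beta$, and $\mathcal R_\lambda F(\beta):=\int_0^\infty e^{-\lambda z}\EE_\beta[F(\beta^z)]\,dz$ for $\lambda>0$.

\begin{lemma}\label{lem:resolvent}
Let $q=1$, and let $F$ be bounded and Lipschitz on $(\IH,d_H')$. Then $\mathcal R_\lambda F$ is continuous.
\end{lemma}

\begin{proof}
We may assume that $F$ is 1-Lipschitz. Let $\beta_n\to\beta$ and $\epsilon>0$. Choose blocks $U_1,\ldots,U_k$ of $\beta$, from left to right, that leave out less than $\epsilon$ of its mass. Every correspondence of small enough distortion includes these blocks. So for large $n$ there are blocks $V_{n,1},\ldots,V_{n,k}$ of $\beta_n$, from left to right, that satisfy $|V_{n,i}|\to|U_i|$ and leave out less than $2\epsilon$ of the mass of $\beta_n$.

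Let $\eta_1,\ldots,\eta_k$ be independent $\nu$-IP-evolutions starting from $\{(0,1)\}$. By \eqref{eq:selfsim}, we may take the contributions of $U_i$ and $V_{n,i}$ at level $z$ to be $|U_i|\eta_i^{z/|U_i|}$ and $|V_{n,i}|\eta_i^{z/|V_{n,i}|}$. The latter converges to the former for all but countably many $z$. By Lemma \ref{lem:mart}, the other clades of the two evolutions have total expected mass less than $3\epsilon$ at each level. Removing blocks changes a partition by at most their mass in $d_H'$. Hence $\limsup_n|\mathcal R_\lambda F(\beta_n)-\mathcal R_\lambda F(\beta)|\le3\epsilon/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hunt}]
Condition \eqref{eq:M} holds by Lemma \ref{lem:spindle}, and self-similarity is \eqref{eq:selfsim}. Both state spaces are Lusin. The transition kernels are Borel, and the simple Markov property is Proposition \ref{prop:simple}. By Lemma \ref{lem:positive} and Proposition \ref{prop:zero}, paths are \cadlag\ in the respective metrics, and continuous if $\ff$ is. It remains to prove the strong Markov property and quasi-left-continuity, in the filtration $(\mathcal F^{y+})$.

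\emph{The case of $q=1$ and $(\IH,d_H')$.} We use the classical resolvent argument; compare \cite[Chapter I]{BG}. Let $F,G$ be bounded and Lipschitz. Let $Y$ be a finite stopping time and $B\in\mathcal F^{Y+}$. The identity
\[
\EE\Big[\one_B\int_0^\infty e^{-\lambda z}F(\beta^{Y+z})\,dz\Big]=\EE\big[\one_B\,\mathcal R_\lambda F(\beta^Y)\big]
\]
holds with $Y$ replaced by its dyadic approximations from above. It passes to the limit by right-continuity and Lemma \ref{lem:resolvent}. Both sides are Laplace transforms of right-continuous functions of $z$, and inverting them gives the strong Markov property.

Now let $Y_n\uparrow Y$ be bounded stopping times, and put $\beta^*:=\lim_n\beta^{Y_n}$. By the strong Markov property,
\[
\EE\Big[G(\beta^{Y_n})\int_0^\infty\lambda e^{-\lambda z}F(\beta^{Y_n+z})\,dz\Big]=\EE\big[G(\beta^{Y_n})\,\lambda\mathcal R_\lambda F(\beta^{Y_n})\big].
\]
Let $n\to\infty$, using Lemma \ref{lem:resolvent}, and then $\lambda\to\infty$. We get $\EE[G(\beta^*)F(\beta^Y)]=\EE[G(\beta^*)F(\beta^*)]$. So $(\beta^*,\beta^Y)$ has the law of $(\beta^*,\beta^*)$, and $\beta^*=\beta^Y$ a.s.

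\emph{The general case.} Let $\Phi$ raise all block lengths to the power $1/q$. It is an injective Borel map from either state space into $\IH$, and hence a Borel isomorphism onto its image. The process $\Phi(\beta^y)$ is a $\nu^*$-IP-evolution, so the first case applies to it. It generates the same filtration as $\beta^y$, and the strong Markov property transfers. By Lemma \ref{lem:positive}, the left limits of both processes are read off from $\bg(y-)$, so $\Phi(\beta^{y-})$ is the left limit of $\Phi(\beta^\cdot)$ at $y$. Since $\Phi$ is injective, quasi-left-continuity transfers too.
\end{proof}

\section{Recovering the block process: proof of Theorem \ref{thm:converse}}\label{sec:conv}

Assume \eqref{eq:M}, and let $\beta^z:=\beta^z_{T_1}$. Proposition \ref{prop:branch} shows that (a) implies (b), and clearly (b) implies (c).

\subsection{The leftmost block}

Fix $y>0$. Let $\sigma:=\inf\{t\colon\bX(t)>y\}$ and $E:=\{\sigma<T_1\}$. By (X2), $E=\{\beta^y\ne\emptyset\}$ a.s. On $E$, put
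\[
g:=g_\sigma,\qquad b:=\bX(\sigma-),\qquad m:=\overline\bX(\sigma-).
\]
Then $g(y)$ is the length of the leftmost block of $\beta^y$.

\begin{lemma}\label{lem:left}
\begin{enumerate}
\item[(i)] Let $w(m):=(m/(1+m))^\alpha$. On $E$, the triple $(m,b,f_\sigma)$ has law
\[
w'(m)\,W(1+b)\,\one\{0<m<y,\ -1<b<m,\ \zeta(f)>y-b\}\,dm\,db\,\nu(df).
\]
\item[(ii)] On $E$, up to null sets, $m$ and $g|_{(m,y]}$ are measurable functions of $(\beta^z,0\le z\le y)$, and $\theta_yg$ is a measurable function of $(\beta^z,z\ge y)$.
\item[(iii)] There is a kernel $\kappa$ such that, on $E$, the conditional law of $\theta_yg$ given $\beta^y$ is $\kappa(g(y),\cdot\,)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $W(b)=w(b_+)W(1+b)$. So for $x=1$, the density in \eqref{eq:green} equals $(w(m)-w(b_+))W(1+b)$. Thus the expected occupation measure of $(\overline\bX,\bX)$ before $T_1$ has density $w'(m)W(1+b)$ on $\{m>0,\,-1<b<m\}$. Now use the compensation formula.

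(ii) Let $L^z$ be the length of the block of $\beta^z$ with left endpoint 0, or 0 if there is no such block. For $m<z<\bX(\sigma)$ we have $L^z=g(z)>0$.

Let $\sigma_z$ be the first passage time above a fixed level $z>0$. At level $\bX(\sigma_z)$, all spindles up to and including time $\sigma_z$ vanish. By the strong Markov property, (X1) and (X2), jumps across this level accumulate immediately after $\sigma_z$. So $L^{\bX(\sigma_z)}=0$ a.s.\ on $\{\sigma_z<T_1\}$. Use this for $z=y$, and for the rational $z\in(0,m)$, for which $z<\bX(\sigma_z)\le m$. We obtain
\[
m=\sup\{z<y\colon L^z=0\},\qquad\bX(\sigma)=\inf\{z>y\colon L^z=0\}.
\]
The process $L$ is a Borel function of a \cadlag\ process. By the measurable projection theorem, these two levels are measurable for the completed past and future $\sigma$-algebras, respectively. Between them $g=L$, and from $\bX(\sigma)$ onwards $g=0$.

(iii) The other blocks of $\beta^y$ arise after $\bX$ has come down from $\bX(\sigma)$ to $y$. By the strong Markov property at that time, they are independent of $g$ given $E$.
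\end{proof}

\subsection{Proof that (c) implies (a)}

\emph{Step 1: the Markov property at almost every age below $y$.} Assume (c) at level $y$. By Lemma \ref{lem:left}(ii) and (iii), on $E$ the conditional law of $\theta_yg$ given $(\beta^z,0\le z\le y)$ is $\kappa(g(y),\cdot\,)$. Let $0<r<s<y$, and let $G,H$ be bounded and measurable. Then
\[
\EE\Big[G\big(g|_{[s,y]}\big)\big(H(\theta_yg)-\kappa H(g(y))\big);\ E\cap\{m\le r\}\Big]=0 .
\]
By Lemma \ref{lem:left}(i), this reads $\int_0^rw'(m)\int_{-1}^mW(1+b)\Psi(b)\,db\,dm=0$, where
\[
\Psi(b):=\nu\Big[G\big(f(\cdot-b)|_{[s,y]}\big)\big(H(\theta_{y-b}f)-\kappa H(f(y-b))\big);\ \zeta>y-b\Big].
\]
The function $\Psi$ is bounded on $(-1,s)$ and does not depend on $r$. Differentiate in $r$, divide by $w'(r)>0$, and differentiate again. We find that $\Psi(b)=0$ for a.e.\ $b\in(0,s)$.

Let $s$ range over the rationals in $(0,y)$, and $G,H$ over countable determining classes. For a.e.\ $b$, we may then let $s\downarrow b$. By right-continuity, the restrictions $f|_{[s-b,y-b]}$ together generate $f|_{[0,y-b]}$. With $u=y-b$, we have shown:
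\begin{equation}\label{eq:ae}
\text{for a.e.\ $u\in(0,y)$, under $\nu(\,\cdot\mid\zeta>u)$, the law of $\theta_uf$ given $f|_{[0,u]}$ is $\kappa(f(u),\cdot\,)$.}
\end{equation}

\emph{Step 2: scaling.} Consider the measure $\widetilde\nu(du,df):=\one\{0<u<\zeta(f)\}\,du\,\nu(df)$. Put
\[
a:=f(u),\qquad\bar u:=a^{-1/q}u,\qquad\bar f:=a^{-1/q}\odot f,\qquad P:=(\bar u,\bar f|_{[0,\bar u]}),\qquad F:=\theta_{\bar u}\bar f .
\]
The pair $(a,P)$ carries the same information as $(u,f|_{[0,u]})$, and $\theta_uf=a^{1/q}\odot F$. The map $(u,f)\mapsto(zu,z\odot f)$ fixes $(P,F)$ and multiplies $a$ by $z^q$. By \eqref{eq:scale}, it sends $\widetilde\nu$ to $z^\alpha\widetilde\nu$. Hence
\[
\widetilde\nu\big(a>h,\ (P,F)\in\cdot\,\big)=h^{-\gamma}\,\widetilde\nu\big(a>1,\ (P,F)\in\cdot\,\big)=:I\,h^{-\gamma}\,\mathsf P(\,\cdot\,),
\]
where $\mathsf P$ is a probability measure by \eqref{eq:I}. So the joint distribution of $a$ and $(P,F)$ is a product measure.

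Let $\mathsf K(P,\cdot\,)$ be a conditional law of $F$ given $P$ under $\mathsf P$. It is then also a conditional law of $F$ given $(a,P)$ under $\widetilde\nu$. By \eqref{eq:ae}, on $\{u<y\}=\{\bar u<ya^{-1/q}\}$ it agrees $\widetilde\nu$-a.e.\ with a kernel that depends only on $a$. So for a.e.\ $a$, the measure $\mathsf K(P,\cdot\,)$ is $\mathsf P$-a.s.\ constant on $\{\bar u<ya^{-1/q}\}$. Letting $a\downarrow0$, we see that it is $\mathsf P$-a.s.\ equal to one probability measure $Q_1$, carried by $\{f(0)=1\}$.

Therefore, under $\widetilde\nu$, the law of $\theta_uf$ given $(u,f|_{[0,u]})$ is $Q_{f(u)}$. This is the property in Definition \ref{def:markov} for a.e.\ $u>0$. By the scaling of $\nu$ and $Q$, it holds for all $u>0$ once it holds for one. \qed

\subsection{Continuous spindles}

The measures $\nu^{(-2\alpha)}_{q,c}$ are Markovian \cite[Section 3]{PY}. Conversely, let $\nu$ be Markovian and $\ff$ continuous. By Lemma \ref{lem:spindle}(ii), $Q$ is a positive self-similar strong Markov process. Its paths are continuous, including at absorption. By \cite{Lamperti}, it is the Lamperti transform of a Brownian motion with negative drift.

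The variance of this Brownian motion is positive. Otherwise $\nu$-a.e.\ spindle would be non-increasing on $(0,\infty)$, although $f(0+)=0$. Hence $Q$ is the law of $cZ^q$ for some $c>0$, where $Z$ is a ${\tt BESQ}(\delta)$ process with $\delta<2$, absorbed at 0.

Let $H_a$ be the hitting time of $a>0$. By \eqref{eq:amp} and Lemma \ref{lem:spindle}(ii), there is a constant $C$ with
\begin{equation}\label{eq:post}
\nu(H_a<\infty,\ \theta_{H_a}f\in\cdot\,)=C\,a^{-p}\,Q_a\qquad\text{for all }a>0 .
\end{equation}
So $Q_a(A\ge a')=(a/a')^p$ for $a<a'$. The scale function $x^{1-\delta/2}$ of $Z$ gives the value $(a/a')^{(1-\delta/2)/q}$ for this probability. Thus $\delta=-2\alpha$, and a multiple of $\nu^{(-2\alpha)}_{q,c}$ also satisfies \eqref{eq:post}, with the same $C$ and $Q$.

Finally, as $a\downarrow0$ we have $H_a\downarrow0$, and $\theta_{H_a}f\to f$ uniformly. By dominated convergence on the finite-measure sets $\{A>h\}$, the identities \eqref{eq:post} determine $\nu$. This completes the proof of Theorem \ref{thm:converse}. \qed

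\appendix

\section{Block processes and Cram\'er's inequality}

Let $Q$ be the Lamperti transform of $\xi$, and let $(P_v)$ be its semigroup, killed at 0. Consider non-zero finite measures $(\eta_u,u>0)$ on $(0,\infty)$ that satisfy
\begin{equation}\label{eq:entrance}
\eta_uP_v=\eta_{u+v}\qquad\text{and}\qquad\eta_u[\phi]=u^{-1-\alpha}\,\eta_1[\phi(u^q\,\cdot\,)].
\end{equation}
Theorem 1 of \cite{Rivero}, with its parameters $(\alpha,\gamma)$ equal to our $(1/q,p)$, states that such a family exists if and only if $\EE[e^{p\xi_1}]\le1$, and that it is then unique up to a constant factor.

\begin{proof}[Proof of Corollary \ref{cor:levy}]
Let $\nu$ be Markovian. By Lemma \ref{lem:spindle}(ii), its block process is a positive self-similar strong Markov process that is absorbed in finite time. It is therefore a Lamperti transform \cite{Lamperti}. The measures $\eta_u:=\nu(f(u)\in\cdot\,,\zeta>u)$ satisfy \eqref{eq:entrance}, and together with $Q$ they determine $\nu$. This proves necessity and uniqueness.

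Conversely, let $(\eta_u)$ satisfy \eqref{eq:entrance}. The usual construction \cite{GG} gives a $\sigma$-finite measure $\nu$ with entrance law $(\eta_u)$ and transitions $Q$, on paths that are \cadlag\ on $(0,\infty)$ and absorbed at 0. It satisfies \eqref{eq:scale} for some $c_\nu$. We must show that $f(0+)$ exists and is finite.

The proof of Lemma \ref{lem:spindle} uses only scaling and the Markov property at positive times. So $\nu(A>b)=b^{-p}\nu(A>1)<\infty$, almost every path is bounded, and $Q_x(A>b)\le(a/b)^p$ for $x\le a<b$. By the strong Markov property, the paths that pass $n+1$ times from below $a$ to above $b$ during $[\epsilon,\infty)$ have measure at most $\nu(A>b)(a/b)^{np}$. This bound does not depend on $\epsilon$. Hence $\nu$-a.e.\ path makes finitely many upcrossings of each rational interval, and $f(0+)$ exists.

Setting $f(0):=f(0+)$ makes $\nu$ a measure on $\Exc$. By \eqref{eq:scale}, it has the form \eqref{eq:nu}, with $\ff$ distributed as $\zeta^{-1}\odot f$ under $\nu(\,\cdot\mid\zeta>1)$.
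\end{proof}

\end{document}
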